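\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{geometry,lmodern,parskip}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cor}{\mathrm{cor}}
\newcommand{\li}{\mathrm{LI}}
\newcommand{\lr}{\mathrm{LR}}
\newcommand{\vol}{\mathrm{vol}}

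\title{Stability of clustering for fermionic KMS states\\
from the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider extensive perturbations of a KMS state of an infinite fermionic
lattice system. Becker recently proved that exponential clustering of the
initial state, together with exponential local indistinguishability, implies
stretched-exponential clustering of the perturbed state. We give a short proof
of this theorem that does not use Quantum Belief Propagation. The maximum
principle on the KMS strip shows that the largest covariance between two fixed
regions obeys a linear differential inequality in the coupling constant, and
Gr\"onwall's lemma completes the argument. The proof works under a weaker
clustering assumption, and in dimension $D$ it raises the stretching exponent
from $1/(D^2+3D+2)$ to $1/(D^2+D+1)$.
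\end{abstract}

\section{Introduction}

We ask when decay of correlations in a thermal (KMS) state of lattice fermions
survives an extensive change of the Hamiltonian. The main result of Becker
\cite[Theorem 4.14]{B26} gives a criterion that applies at every temperature and
does not require the KMS state to be unique. Our aim is to prove it by
elementary means.

The setting is as follows. A KMS state $\omega$ of an exponentially decaying
interaction $H$ is given, and its covariances
\[
  \Cov_\omega(A,B)\coloneqq\omega(AB)-\omega(A)\,\omega(B)
\]
decay exponentially in the distance between the supports $X$ of $A$ and $Y$ of
$B$. A second interaction $V$ of the same type is switched on in a finite
region $M$, which produces a state $\omega_{V_M}$. Local indistinguishability
(LI) means that enlarging $M$ far away from an observable has an exponentially
small effect on its expectation. The states $\omega_{V_M}$ then converge to a
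KMS state $\omega_V$ for $H+V$, and the theorem asserts that the covariances of
$\omega_V$ decay stretched-exponentially.

The first step of Becker's proof, which we keep, uses LI to switch $V$ off
outside neighborhoods of $X$ and $Y$. It goes back to the finite-volume result
of Capel, Moscolari, Teufel and Wessel \cite[Theorem 31]{CMTW25}. We also follow
\cite{B26} in keeping the volumes of these neighborhoods small compared with
$d(X,Y)$. The real task is then to show that the remaining perturbation, which
is bounded but large, does not correlate the two neighborhoods. In \cite{B26}
this is done with Quantum Belief Propagation (QBP), a method due to Hastings
\cite{H07} and carried over to KMS states by Ejima and Ogata \cite{EO19}. One
constructs two QBP operators, estimates their generators in decay norms,
localizes their Dyson series with conditional expectations, normalizes the
resulting functional, and expands its covariance.

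We replace all of this by one differential inequality. Fix an algebra of
observables around $X$ and one around $Y$, and let $n(s)$ be the largest
covariance between them at coupling $s$. The derivative of a covariance is a
third cumulant, in which the perturbation appears at imaginary times. The
maximum principle moves it to real times, where it is almost a sum of one
element of each algebra. An algebra is closed under products, so these two
elements can be absorbed into the observables, and the cumulant is bounded by
$n(s)$ itself. Thus $n'\lesssim pn+\eps$, where $p$ is the size of the
perturbation and $\eps$ is a Lieb--Robinson tail. No operator implementing the
change of state is needed.

The individual tools are well known. The first-order perturbation formula is
the Duhamel--Kubo formula; see \cite{BR2,KGKRE14,EO19} and
\cite[Lemma 5.2]{B26} for versions of it. A Gaussian weight on the KMS strip was
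combined with Lieb--Robinson bounds by Yang \cite{Y19}, who used a contour
integral to deduce decay of Duhamel correlations in a fixed state. Comparing a
dynamics with its restriction to a finite region is a standard use of
Lieb--Robinson bounds, see \cite{NOS06}. Our contribution is to close the
inequality for $n(s)$. Beyond textbook facts on KMS states, we quote only
Araki's perturbation theory and the usual Lieb--Robinson bound. No result of
\cite{B26} is used.

Section \ref{sec:setup} fixes the notation and records the quoted results.
Section \ref{sec:bounded} states the covariance bound for general
$C^*$-dynamical systems, and Section \ref{sec:stability} states the stability
theorem. They are proved in Sections \ref{sec:proof-bounded} and
\ref{sec:proof-stability}. The appendix contains the proofs of two standard
lemmas.

\section{Mathematical setup}\label{sec:setup}

\subsection{KMS states and Araki perturbation theory}\label{sec:kms}

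Let $\tau$ be a strongly continuous group of automorphisms of a unital
$C^*$-algebra $\mA$, and let $\omega$ be a $(\tau,\beta)$-KMS state,
$\beta\in\R$. Let $(\mathcal H,\pi,\Omega)$ be its GNS triple, and let $h$ be
the self-adjoint operator that implements $\tau$ and satisfies $h\Omega=0$. For
$K=K^*\in\mA$, we write $\tau^K$ for the dynamics obtained by adding
$\i[K,\cdot\,]$ to the generator of $\tau$, and $\omega_K$ for the state given
by the normalization of the vector
\[
  \Omega_K\coloneqq\e^{-\beta(h+\pi(K))/2}\,\Omega .
\]
The state $\omega$ is also KMS at inverse temperature $1$ for the dynamics
$t\mapsto\tau_{\beta t}$, and $\omega_K$ is its perturbation by $\beta K$ in
that system. This includes $\beta\leq0$. It therefore suffices to treat
$\beta=1$, for which we use the following two facts.

\begin{itemize}
\item[(K)] \emph{The KMS strip} \cite[Propositions 5.3.3 and 5.3.7]{BR2}. The
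state $\omega$ is $\tau$-invariant. For $G,K\in\mA$ there is a bounded
continuous function $F$ on $\{0\leq\operatorname{Im}z\leq1\}$, analytic in the
interior, with
\[
  F(t)=\Cov_\omega(G,\tau_t(K)),\qquad
  F(t+\i)=\Cov_\omega(\tau_t(K),G),\qquad t\in\R .
\]
We call it the strip function of $(G,K)$. It is the usual KMS function of the
pair $(G,K-\omega(K))$.

\item[(A)] \emph{Araki's expansion} \cite{A73}, see also
\cite[Theorem 5.4.4]{BR2}. The state $\omega_K$ is $(\tau^K,1)$-KMS,
$(\omega_K)_{K'}=\omega_{K+K'}$, and
\[
  \Omega_K=\sum_{k\geq0}(-1)^k
  \int_{\substack{\sigma_j\geq0\\ \sigma_1+\dots+\sigma_k\leq1/2}}
  \e^{-\sigma_1h}\pi(K)\cdots\e^{-\sigma_kh}\pi(K)\,\Omega\;\d^k\sigma ,
\]
where the $k$-th integrand is well defined and has norm at most $\norm K^k$.
\end{itemize}

\subsection{Lattice fermions, interactions and Lieb--Robinson bounds}

Let $\Gamma$ be an infinite connected graph with graph distance $d$, and put
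$X_r\coloneqq\{x\in\Gamma: d(x,X)\leq r\}$. All regions below are finite and
nonempty. We assume that, for some $D\in\mathbb N$ and $C_\vol\geq1$,
\begin{equation}\label{eq:volume}
  |X_r|\leq C_\vol\,|X|\,(1+r)^D\qquad\text{for all $X$ and $r\geq0$.}
\end{equation}
The surface-regular graphs of \cite{B26} have this property. Let $\mA_\Gamma$
be the CAR algebra with a fixed finite number of modes per site, $\mA_X$ the
subalgebra of the region $X$, and $\mA_X^+$ its even part. If $X$ and $Y$ are
disjoint, then $\mA_X^+$ commutes with $\mA_Y$.

An interaction $\Phi$ assigns a self-adjoint $\Phi(Z)\in\mA_Z^+$ to each region
$Z$. For $c>0$ we set
\[
  \norm\Phi_c\coloneqq\sup_{x\in\Gamma}\sum_{Z\ni x}\e^{c\diam Z}\norm{\Phi(Z)},
  \qquad \Phi_M\coloneqq\sum_{Z\subseteq M}\Phi(Z),
\]
so that $\norm{\Phi_M}\leq|M|\norm\Phi_c$. If $\norm\Phi_c<\infty$, then $\Phi$
generates a dynamics on $\mA_\Gamma$, whose generator acts on local observables
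as $\i\sum_Z[\Phi(Z),\cdot\,]$. We use the Lieb--Robinson bound in the following
form.

\begin{itemize}
\item[(LR)] If $\norm\Phi_c\leq J$, then for $S\subseteq U$, $P\in\mA_S$,
$B\in\mA_Z^+$ and $t\in\R$,
\[
  \norm{[\e^{\i t\Phi_U}P\e^{-\i t\Phi_U},B]}
  \leq C_\lr\,|S|\,\norm P\norm B\,\e^{v|t|-c\,d(S,Z)/2},
\]
where $C_\lr$ and $v$ depend only on $\Gamma$, $c$ and $J$.
\end{itemize}
For disjoint $S$ and $Z$ this is \cite[Theorem 3.1(i)]{NSY18}, applied to the
terms of $\pm\Phi$ inside $U$ with the decay function $\e^{-cr/2}(1+r)^{-D-1}$.
Otherwise it is trivial.

\section{Covariances under bounded perturbations}\label{sec:bounded}

Let $\fA$ and $\fB$ be $C^*$-subalgebras of $\mA$ that contain the unit and
commute with each other. For a state $\varphi$ we define
\[
  N(\varphi)\coloneqq\sup\bigl\{|\Cov_\varphi(A,B)| :
  A\in\fA,\ B\in\fB,\ \norm A\leq1,\ \norm B\leq1\bigr\}\leq2 .
\]
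The next proposition is the core of the paper. It controls $N$ under any
perturbation whose real-time evolution stays close to $\fA+\fB$.

\begin{proposition}\label{prop:main}
Let $\omega$ be a $(\tau,1)$-KMS state, $K=K^*\in\mA$ and $p,\eps\geq0$.
Suppose that for all $s\in[0,1]$ and $t\in\R$ there are $P\in\fA$ and $Q\in\fB$
with
\begin{equation}\label{eq:split}
  \norm P+\norm Q\leq p,\qquad
  \norm{\tau^{sK}_t(K)-P-Q}\leq\eps\,\e^{t^2}.
\end{equation}
Then
\[
  N(\omega_K)\leq\e^{12p}\bigl(N(\omega)+24\eps\bigr).
\]
\end{proposition}

\section{Stability of clustering}\label{sec:stability}

Fix $\beta\in\R$, $c>0$, and interactions $H$ and $V$ with
$\norm H_c,\norm V_c<\infty$. Let $\tau$ be generated by $H$, and let $\omega$
be a $(\tau,\beta)$-KMS state.

\begin{definition}\label{def:cor}
The state $\omega$ \emph{clusters exponentially} if there are
$C_\cor,\mu_\cor>0$ with
\[
  |\Cov_\omega(A,B)|\leq C_\cor\,
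  \e^{C_\cor(|X|+|Y|)-\mu_\cor d(X,Y)}\norm A\norm B
\]
for all $X$, $Y$ and all $A\in\mA_X$, $B\in\mA_Y$ of which at least one is even.
\end{definition}

\begin{definition}\label{def:li}
The state $\omega$ satisfies \emph{exponential LI} for $V$ if there are
$\mu_\li>0$ and a non-decreasing function $f\geq1$ with
\[
  |\omega_{V_\Lambda}(G)-\omega_{V_M}(G)|
  \leq f(|X|)\,\e^{-\mu_\li d(X,\Lambda\setminus M)}\norm G
\]
for all regions $X\subsetneq M\subsetneq\Lambda$ and all $G\in\mA_X$.
\end{definition}

Under LI, the net $\omega_{V_\Lambda}(G)$ is Cauchy as $\Lambda\uparrow\Gamma$
for every local $G$. The limits define a state $\omega_V$, which is the state
considered in \cite{B26}. It is a KMS state for $H+V$ (Remark \ref{rem:kms}),
although the proof below does not use this.

\begin{theorem}[Stretched-exponential clustering under LI]\label{thm:main}
Assume that $\omega$ clusters exponentially and satisfies exponential LI for
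$V$. There are $C,\kappa>0$ with the following property. For all regions $X$,
$Y$ and all $A\in\mA_X$, $B\in\mA_Y$ of which at least one is even,
\begin{equation}\label{eq:sharp}
  |\Cov_{\omega_V}(A,B)|\leq C f(m)\,
  \exp\Bigl(-\kappa\bigl(\ell/m^{D+1}\bigr)^{1/D^2}\Bigr)\norm A\norm B,
\end{equation}
where $m\coloneqq|X|+|Y|$ and $\ell\coloneqq1+d(X,Y)$. If $f$ grows at most
exponentially, then, with a larger $C$ that is still independent of $X$, $Y$,
$A$ and $B$,
\begin{equation}\label{eq:main}
  |\Cov_{\omega_V}(A,B)|\leq C\,\e^{Cm}
  \exp\bigl(-\kappa\,\ell^{1/(D^2+D+1)}\bigr)\norm A\norm B .
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 4.14]{B26}. There the clustering prefactor is a
constant times $|X|^{n_\cor}\e^{C|Y|}$, which Definition \ref{def:cor} covers
because $|X|^{n_\cor}\leq\e^{n_\cor|X|}$. The LI prefactor is exponential, and
the conclusion is \eqref{eq:main} with the smaller exponent $1/((D+1)(D+2))$.

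The refinement in \cite[Remark 4.15]{B26} has the decay factor
$\exp(-\kappa x^{1/D})$, where $x=\ell^{1/(D+2)}/(1+m)$. It is trivial for
$x<1$. For $x\geq1$ it follows from \eqref{eq:sharp}, since then
$\ell/m^{D+1}\geq x^{D+2}\geq x^D$.
\end{remark}

\section{Proof of the covariance bound}\label{sec:proof-bounded}

We need the first-order term of Araki's expansion. Its derivation is recalled
in the appendix.

\begin{lemma}\label{lem:derivative}
Let $\omega$ be a $(\tau,1)$-KMS state, $K=K^*\in\mA$ and $G\in\mA$. Then
\[
  \frac{\d}{\d s}\,\omega_{sK}(G)=-\int_0^1F(\i\sigma)\,\d\sigma ,
\]
where $F$ is the strip function of $(G,K)$ for the state $\omega_{sK}$ and the
dynamics $\tau^{sK}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Put $n(s)\coloneqq N(\omega_{sK})$. Fix $A\in\fA$ and $B\in\fB$ of norm at most
one, and fix $s\in[0,1]$. Write $\varphi\coloneqq\omega_{sK}$ and
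$G_0\coloneqq G-\varphi(G)$ for $G\in\mA$, so that $\norm{G_0}\leq2\norm G$. The
product rule and Lemma \ref{lem:derivative} give
\begin{equation}\label{eq:cumulant}
  \frac{\d}{\d r}\Cov_{\omega_{rK}}(A,B)\Big|_{r=s}
  =\frac{\d}{\d r}\,\omega_{rK}(A_0B_0)\Big|_{r=s}
  =-\int_0^1F(\i\sigma)\,\d\sigma ,
\end{equation}
where $F$ is the strip function of $(A_0B_0,K)$ for $\varphi$ and $\tau^{sK}$.

We estimate $F$ on the boundary of the strip. For $t\in\R$, write
$\tau_t^{sK}(K)=P+Q+E$ as in \eqref{eq:split}. Since $\fA$ and $\fB$ commute,
\begin{align*}
  F(t)&=\varphi\bigl(A_0B_0(P_0+Q_0+E_0)\bigr)\\
      &=\Cov_\varphi(A_0P_0,B)+\Cov_\varphi(A,B_0Q_0)+\varphi(A_0B_0E_0),\\
  F(t+\i)&=\varphi\bigl((P_0+Q_0+E_0)A_0B_0\bigr)\\
      &=\Cov_\varphi(P_0A_0,B)+\Cov_\varphi(A,Q_0B_0)+\varphi(E_0A_0B_0).
\end{align*}
Each of the four covariances is between an element of $\fA$ and an element of
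$\fB$. Hence
\[
  |F(t)|,\ |F(t+\i)|\leq4p\,n(s)+8\eps\,\e^{t^2}.
\]

Now consider $\e^{-z^2}F(z)$. As $|\e^{-(t+\i\sigma)^2}|=\e^{\sigma^2-t^2}$,
this function vanishes at infinity in the strip, and on the boundary its
modulus is at most $\e\,(4p\,n(s)+8\eps)$. By the maximum principle,
\[
  |F(\i\sigma)|\leq\e^{\sigma^2}|F(\i\sigma)|\leq12p\,n(s)+24\eps,
  \qquad0\leq\sigma\leq1 .
\]
The derivative in \eqref{eq:cumulant} obeys the same bound. Since $n\leq2$, the
covariances are Lipschitz in $s$, uniformly in $A$ and $B$, and so $n$ is
continuous. Integrating and taking the supremum over $A$ and $B$, we obtain
\[
  n(s)\leq n(0)+24\eps+12p\int_0^sn(r)\,\d r,\qquad0\leq s\leq1 .
\]
Gr\"onwall's lemma gives the claim.
\end{proof}

\section{Proof of the stability theorem}\label{sec:proof-stability}

Condition \eqref{eq:split} will come from the following consequence of (LR),
whose proof is also in the appendix.

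\begin{lemma}\label{lem:local}
Let $\gamma$ be the dynamics generated by an interaction $\Phi$ with
$\norm\Phi_c\leq J$. If $P\in\mA_S$ and $S_L\subseteq U$, then
\[
  \norm{\gamma_t(P)-\e^{\i t\Phi_U}P\e^{-\i t\Phi_U}}
  \leq C_1|S|\,|U|\,\norm P\,\e^{t^2-cL/2},\qquad t\in\R,
\]
where $C_1$ depends only on $\Gamma$, $c$ and $J$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replacing $H$ and $V$ by $\beta H$ and $\beta V$, as in Section \ref{sec:kms},
we may take $\beta=1$. This changes none of the states. Let
$\norm A=\norm B=1$ and $J\coloneqq\norm H_c+\norm V_c$. Constants may depend on
$\Gamma$, $c$, $J$, $C_\cor$, $\mu_\cor$ and $\mu_\li$, but not on $X$, $Y$,
$A$, $B$ or the radius $R$ introduced next.

\subsubsection*{Choosing the regions}

For an integer $R\geq1$, put $u\coloneqq mR^D$. By \eqref{eq:volume},
$|X_R|+|Y_R|\leq2^DC_\vol\,u$. Define
\[
  p\coloneqq2^DC_\vol\,J\,u,\qquad L\coloneqq\tfrac2c\,(12p+2u),\qquad
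  U\coloneqq X_{R+L},\qquad W\coloneqq Y_{R+L}.
\]
Then $\norm{V_{X_R}}+\norm{V_{Y_R}}\leq p$. Since $R+L\leq Cu$, we also have
$|U|+|W|\leq Cmu^D$. Thus each of $1$, $u$, $p$, $R+L$ and $|U|+|W|$ is at most
a constant times $mu^D=m^{D+1}R^{D^2}$. Because
$d(U,W)\geq\ell-1-2(R+L)$, there is a constant $\theta>0$ such that
$m^{D+1}R^{D^2}\leq\theta\ell$ implies
\begin{equation}\label{eq:room}
  d(U,W)\geq\ell/2,\qquad
  C_\cor(|U|+|W|)+12p+u\leq\mu_\cor\,\ell/2 .
\end{equation}
We therefore choose
\[
  \rho\coloneqq\bigl(\ell/m^{D+1}\bigr)^{1/D^2},\qquad
  R\coloneqq\bigl\lfloor\theta^{1/D^2}\rho\bigr\rfloor ,
\]
and assume for now that $R\geq1$.

\subsubsection*{Bounding the covariance for two patches}

Let $M\coloneqq X_R\cup Y_R$ and $K\coloneqq V_M$. If $A$ is even, take
$(\fA,\fB)=(\mA_U^+,\mA_W)$. Otherwise $B$ is even, and we take
$(\fA,\fB)=(\mA_U,\mA_W^+)$. In both cases the two algebras commute, $A\in\fA$
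and $B\in\fB$. Clustering of $\omega$ and \eqref{eq:room} give
\begin{equation}\label{eq:initial}
  N(\omega)\leq C_\cor\,\e^{-12p-u}.
\end{equation}

To check \eqref{eq:split}, write $K=V_{X_R}+V_{Y_R}+T$. Every term of $T$ meets
both $X_R$ and $Y_R$. Since $Y_R$ is disjoint from $U\supseteq(X_R)_L$, it has
diameter greater than $L$. Hence $\norm T\leq J|X_R|\e^{-cL}$. The dynamics
$\tau^{sK}$ is generated by the interaction
$\Phi(Z)=H(Z)+s\mathbf1_{Z\subseteq M}V(Z)$, and $\norm\Phi_c\leq J$ for
$s\in[0,1]$. Set
\[
  P\coloneqq\e^{\i t\Phi_U}V_{X_R}\e^{-\i t\Phi_U}\in\mA_U^+\subseteq\fA,\qquad
  Q\coloneqq\e^{\i t\Phi_W}V_{Y_R}\e^{-\i t\Phi_W}\in\mA_W^+\subseteq\fB .
\]
Then $\norm P+\norm Q\leq p$. Using Lemma \ref{lem:local} twice, the bound
$|U|+|W|\leq Cu^{D+1}$ and the definition of $L$, we find
\[
  \norm{\tau_t^{sK}(K)-P-Q}\leq Cu^{D+3}\,\e^{t^2-cL/2}
  \leq C'\e^{-12p-u}\,\e^{t^2}.
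\]
So Proposition \ref{prop:main} applies with $\eps=C'\e^{-12p-u}$. Together with
\eqref{eq:initial} it yields
\begin{equation}\label{eq:patch}
  |\Cov_{\omega_{V_M}}(A,B)|\leq N(\omega_K)\leq C\e^{-u}\leq C\e^{-R}.
\end{equation}

\subsubsection*{Returning to the extensive perturbation}

As $\Gamma$ is infinite and connected, $X\cup Y\subsetneq M$. Letting
$\Lambda\uparrow\Gamma$ in Definition \ref{def:li} shows that
\[
  |\omega_V(G)-\omega_{V_M}(G)|\leq f(m)\,\e^{-\mu_\li R}\norm G,
  \qquad G\in\mA_{X\cup Y}.
\]
We apply this to $AB$, $A$ and $B$ and add \eqref{eq:patch}:
\[
  |\Cov_{\omega_V}(A,B)|\leq3f(m)\,\e^{-\mu_\li R}+C\e^{-R}.
\]
This also holds for $R=0$, because the left-hand side is at most $2$. Since
$R\geq\theta^{1/D^2}\rho-1$, we obtain \eqref{eq:sharp} with
$\kappa=\theta^{1/D^2}\min(1,\mu_\li)$.

Finally, let $y\coloneqq\ell^{1/(D^2+D+1)}$. If $m\leq y$, then
$\rho^{D^2}\geq\ell/y^{D+1}=y^{D^2}$. Thus $y\leq m+\rho$ in all cases, and
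$\e^{-\kappa\rho}\leq\e^{\kappa m}\e^{-\kappa y}$. Inserting this into
\eqref{eq:sharp} proves \eqref{eq:main}.
\end{proof}

\appendix

\section{Technical lemmas}

\subsection{The first-order perturbation formula}

\begin{proof}[Proof of Lemma \ref{lem:derivative}]
Since $\omega_{(s+r)K}=(\omega_{sK})_{rK}$, it is enough to consider $s=0$.
Adding a scalar to $K$ changes neither side, so let $\omega(K)=0$. By (A),
$\pi(K)\Omega$ lies in the domain of $\e^{-h/2}$. Hence
$\xi(z)\coloneqq\e^{\i zh}\pi(K)\Omega$ is continuous for
$0\leq\operatorname{Im}z\leq1/2$ and analytic in the interior. On this half
strip,
\[
  (\Omega,\pi(G)\xi(z))=F(z),\qquad(\xi(z),\pi(G)\Omega)=F(\i+\bar z).
\]
Indeed, both identities hold for real $z$, and their two sides are analytic in
the first case and anti-analytic in the second. Again by (A),
$\Omega_{sK}=\Omega-s\int_0^{1/2}\xi(\i\sigma)\,\d\sigma+O(s^2)$. Therefore
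\begin{align*}
  (\Omega_{sK},\pi(G)\Omega_{sK})
  &=\omega(G)-s\int_0^{1/2}\bigl(F(\i\sigma)+F(\i-\i\sigma)\bigr)\,\d\sigma
    +O(s^2)\\
  &=\omega(G)-s\int_0^1F(\i\sigma)\,\d\sigma+O(s^2).
\end{align*}
For $G=1$ the strip function vanishes, so $\norm{\Omega_{sK}}^2=1+O(s^2)$.
Dividing proves the formula.
\end{proof}

\subsection{The locality estimate}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Put $P(t)\coloneqq\e^{\i t\Phi_U}P\e^{-\i t\Phi_U}\in\mA_U$. Terms of $\Phi$
that do not meet $U$ commute with $P(t)$. Differentiating
$r\mapsto\gamma_r(P(t-r))$ thus gives
\[
  \gamma_t(P)-P(t)=\i\int_0^t
  \sum_{\substack{Z\cap U\neq\emptyset\\ Z\nsubseteq U}}
  \gamma_r\bigl([\Phi(Z),P(t-r)]\bigr)\,\d r .
\]
Each $Z$ in the sum contains a site outside $S_L$, so $d(S,Z)\geq L-\diam Z$.
By (LR), the right-hand side has norm at most
\[
  C_\lr|S|\norm P\,|t|\,\e^{v|t|-cL/2}
  \sum_{Z\cap U\neq\emptyset}\e^{c\diam(Z)/2}\norm{\Phi(Z)} .
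\]
The last sum is at most $J|U|$, and $|t|\e^{v|t|}$ is at most a constant times
$\e^{t^2}$.
\end{proof}

\begin{remark}\label{rem:kms}
Let $P\in\mA_S$ and $\Lambda\supseteq U=S_L$. Lemma \ref{lem:local} compares
$\tau_t^{V_\Lambda}(P)$ and the evolution of $P$ under $H+V$ with the same
finite-volume evolution. The error tends to zero as $L\to\infty$, by
\eqref{eq:volume}. Hence $\tau^{V_\Lambda}$ converges strongly to the dynamics
of $H+V$. Weak$^*$ limits of KMS states for strongly convergent dynamics are KMS
states for the limiting dynamics \cite[Proposition 5.3.25]{BR2}, so $\omega_V$
is a KMS state for $H+V$ at inverse temperature $\beta$.
\end{remark}

\begin{thebibliography}{KGKRE14}

\bibitem[A73]{A73}
H.~Araki, Relative Hamiltonian for faithful normal states of a von Neumann
algebra, \emph{Publ. RIMS Kyoto Univ.} \textbf{9} (1973), 165--209.

\bibitem[B26]{B26}
L.~Becker, Locality of KMS states for infinite fermionic lattice systems,
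arXiv:2609.31858 (2026).

\bibitem[BR97]{BR2}
O.~Bratteli and D.~W.~Robinson, \emph{Operator Algebras and Quantum Statistical
Mechanics 2}, 2nd ed., Springer, 1997.

\bibitem[CMTW25]{CMTW25}
\'A.~Capel, M.~Moscolari, S.~Teufel and T.~Wessel, From decay of correlations
to locality and stability of the Gibbs state, \emph{Commun. Math. Phys.}
\textbf{406} (2025); arXiv:2310.09182.

\bibitem[EO19]{EO19}
S.~Ejima and Y.~Ogata, Perturbation theory of KMS states, \emph{Ann. Henri
Poincar\'e} \textbf{20} (2019); arXiv:1902.05734.

\bibitem[H07]{H07}
M.~B.~Hastings, Quantum belief propagation: An algorithm for thermal quantum
systems, \emph{Phys. Rev. B} \textbf{76} (2007), 201102.

\bibitem[KGKRE14]{KGKRE14}
M.~Kliesch, C.~Gogolin, M.~J.~Kastoryano, A.~Riera and J.~Eisert, Locality of
temperature, \emph{Phys. Rev. X} \textbf{4} (2014), 031019.

\bibitem[NOS06]{NOS06}
B.~Nachtergaele, Y.~Ogata and R.~Sims, Propagation of correlations in quantum
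lattice systems, \emph{J. Stat. Phys.} \textbf{124} (2006), 1--13.

\bibitem[NSY18]{NSY18}
B.~Nachtergaele, R.~Sims and A.~Young, Lieb--Robinson bounds, the spectral
flow, and stability of the spectral gap for lattice fermion systems,
\emph{Contemp. Math.} \textbf{717} (2018), 93--115; arXiv:1705.08553.

\bibitem[Y19]{Y19}
B.~Yang, Spatial decay of Kubo's canonical correlation functions,
arXiv:1912.10831 (2019).

\end{thebibliography}

\end{document}
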